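# The storage capacity of the spike-timing-dependent learning rule for spatiotemporal patterns of long period

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study networks of $N$ spiking neurons in which $P$ random periodic patterns of spike timing are encoded by a spike-timing-dependent learning rule. The storage capacity $\alpha_c=P_c/N$ of these networks has so far been estimated by simulation. We derive it for patterns of long period $T$, taking $N\to\infty$ first. Under explicit existence and stability conditions on the retrieval state without crosstalk, we prove for neurons of Hodgkin-Huxley type and for threshold neurons that
$$\alpha_c\ln T\to\frac{\mathcal E}{2v\|W\|^2}.$$
Here $W$ is the time window, $v$ is the speed of retrieval, and $\mathcal E$ is the least energy of a synaptic drive that evokes a spike. Below this load every pattern is retrieved for all time. Above it, accurate retrieval of a typical pattern is impossible. The information capacity is at most $1/(2\ln2)\approx0.72$ bits per synapse, and at most half of this for an antisymmetric window. For threshold neurons we verify the conditions in explicit cases. We show that the bound is approached with fast global inhibition, and that for a given postsynaptic potential it cannot be approached without inhibition.

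## 1 Introduction

The storage capacity of binary networks is well understood. The Hopfield model stores about $0.14N$ patterns [1,2], and linear lower bounds have been proved [3,4]. For sparse patterns, mean-field theory gives Hebbian learning an information capacity of $1/(2\ln 2)$ bits per synapse [5,6].

Less is known when information is carried by spike timing. Synapses are strengthened or weakened according to the order of pre- and postsynaptic spikes [7], and asymmetric connections allow a network to reproduce spike patterns [8]. Yoshioka [9] combined these ideas in a network of Hodgkin-Huxley neurons with global inhibition. He showed that, for finite $P$ and $N\to\infty$, the crosstalk vanishes when the time window has zero integral. The linear stability of discrete patterns was treated in [10], again for finite $P$. A rigorous derivation of the storage capacity was left open in [9].

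Later simulations found linear capacities in related networks [11,12]. Scarpetta and de Candia [13] obtained about $0.276$ bits per synapse with integrate-and-fire neurons. For sequences in discrete time there are mean-field theories [14], in which feedback inhibition increases the capacity [15], and rigorous lower bounds [16]. In continuous time, stable memorization with optimized weights has been demonstrated numerically [17]. To our knowledge, neither a formula for the capacity of the model of [9] nor matching upper and lower bounds have been given.

In the present study we obtain such a formula when the period is long compared with the synaptic time constants. The firing times are continuous and the network has no clock. We show that the crosstalk inputs of the neurons fill a ball in the space of synaptic drives. Retrieval fails when this ball becomes large enough to contain a drive that evokes a spike.

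Several ingredients come from earlier work. The control of all small error sets by a union bound follows [3,4]. Our stability condition is a form of the characteristic equation for firing times used by Bressloff [18]. The ball is an analogue of Strassen's limit set [19]. Stimuli of least energy are studied in [20], and the matching of plasticity to the neuronal response is discussed in [21,22].

Section 2 defines the model and states the theorem. Section 3 analyzes the synaptic input for an extensive number of patterns, and section 4 proves the theorem. Section 5 treats the shape of the window and the role of inhibition. Section 6 discusses the scope of the result.

## 2 Model and statement of the result

Put $\rho=N/T$, and let $t_j(k)$ be the firing times of neuron $j$. Neuron $i$ receives the input
$$I_i(t)=\sum_{j,k}\Big\{J_{ij}\,S(t-t_j(k))-\frac1\rho\,G(t-t_j(k))\Big\}.\tag{1}$$
The kernels $S\not\equiv0$ and $G$ vanish for $t\le0$, and $G$ describes global inhibition. A neuron fires whenever its potential satisfies $V_i\ge\theta$ and a time $R>0$ or more has passed since its last spike. We consider two kinds of neurons.

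* **Hodgkin-Huxley type.** The state obeys $\dot y=f(y,I)$, with $V=y_1$, $f\in C^2$ and $\partial f_1/\partial I>0$. It lies in a compact set $\mathcal C$ that is invariant under every input. The Hodgkin-Huxley equations have this form if the synaptic current saturates at some level, however high.
* **Threshold neurons.** Here $V=I$, so that $S$ is the postsynaptic potential. This is the spike response model with absolute refractoriness.

### 2.1 The learning rule

In pattern $\mu$, neuron $i$ fires at the times $s_i^\mu+kT$. The $s_i^\mu$ are independent and uniform on $[0,T)$. We use the rule of [9],
$$J_{ij}=\frac1\rho\sum_{\mu=1}^P\tilde W(s_i^\mu-s_j^\mu),\qquad \tilde W(x)=\sum_kW(x+kT),\qquad \int W=0,\tag{2}$$
with $J_{ii}=0$. The factor $1/\rho$ keeps the signal independent of $T$.

The functions $W,S,G$ are continuous and $C^2$ apart from finitely many points, and they decay exponentially together with their first two derivatives. We write $\|\cdot\|$ for the $L^2$ norm. The constant $\gamma>0$ is smaller than all decay rates that occur.

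### 2.2 The perfect retrieval state

Neglect crosstalk, let $T\to\infty$, and suppose that the neuron with $s_i^1=x$ fires at time $x/v$. The neuron at $x=0$ then receives
$$I_0(t)=I_\infty+M(-vt)=I_\infty+(S*w_0)(t),\tag{3}$$
where
$$I_\infty=-v\int G,\qquad M(z)=\int_0^\infty W(z+y)S(y/v)\,dy,\qquad w_0(t)=vW(-vt).$$
We make three assumptions.

**(A1)** At the constant input $I_\infty$ the neuron has a resting state with $V<\theta$. For the Hodgkin-Huxley type, this state is linearly stable and attracts all of $\mathcal C$.

For a *drive* $w\in L^2(\mathbb R)$, let $V^w$ be the response to $I_\infty+S*w$, starting from rest at $t=-\infty$.

**(A2)** The response $V_0=V^{w_0}$ satisfies $V_0(0)=\theta$ and $V_0'(0)>0$. Moreover $V_0(t)<\theta$ for $t<0$ and for $t\ge R$.

This is the self-consistency condition that determines $v$. Let $\chi(s)$ be the linear response of $V_0(0)$ to an input pulse at time $-s$. For threshold neurons $\chi$ is the delta function. Put $S_\chi=\chi*S$, $G_\chi=\chi*G$ and
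$$K(r)=\int_r^\infty W(vs)S_\chi'(s)\,ds+G_\chi(r),\qquad r\ge0.\tag{4}$$

**(A3)** The Laplace transform $\hat K(\lambda)$ has no zero with $\operatorname{Re}\lambda\ge0$.

This is the linear stability of the firing times. All three assumptions concern a single neuron, and none involves $N$, $P$ or $T$. Finally we define
$$\mathcal E=\inf\{\|w\|^2:V^w(0)\ge\theta\},\qquad \kappa=\frac{\mathcal E}{v\|W\|^2}.\tag{5}$$

The following facts are immediate for threshold neurons. For the Hodgkin-Huxley type they are proved in appendix A.

**Lemma 1.**

(a) Given $E$ and $\eta'>0$, there are $D_1,\eta>0$ with the following property. If $\|w\|^2\le E$ and the input is within $\eta$ of $I_\infty+S*w$ on $[t-D_1,t]$, then $|V(t)-V^w(t)|\le\eta'$, whatever the earlier history.

(b) If the input $I$ is within a small $\Delta$ of $I_0$ on $[-D,0]$, then
$$V(0)=\theta+\int_0^D\chi(s)(I-I_0)(-s)\,ds+O(\Delta^2+e^{-\gamma D}).$$

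(c) If $E<\mathcal E$, then $\sup\{V^w(t):\|w\|^2\le E,\ t\in\mathbb R\}<\theta$. If $E>\mathcal E$, some $w$ with $\|w\|^2<E$ has $V^w(0)>\theta$.

### 2.3 Retrieval with errors, and the storage capacity

Without a clock the phase of retrieval can drift, so we measure errors relative to a moving front. We give the definitions for pattern 1.

The points $s_i^1+kT$ are the *sites* of neuron $i$. A *front* on $[t_0,t_1]$ is a Lipschitz function $X$ with $v/2\le\dot X\le2v$. Given a tolerance $\zeta$, a spike at time $t$ is *correct* if $X(t)$ is within $\zeta$ of a site of that neuron. Otherwise it is *spurious*. For small $\zeta$, refractoriness allows at most one correct spike per site. A site in $(X(t_0)+\zeta,X(t)-\zeta)$ is *overdue* at time $t$ if it has had no correct spike.

The pattern is *retrieved with accuracy* $(\Delta,\zeta,\delta)$ if there is a front such that
$$|X(t)-X(s)-v(t-s)|\le\Delta(1+|t-s|),\tag{6}$$
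every unit of time contains at most $\delta\rho$ spurious spikes, and every unit interval contains at most $\delta\rho$ overdue sites at any time. Accuracy $\zeta$ means accuracy $(\zeta,\zeta,\zeta)$. Correct spikes occur at a rate close to $v\rho$, so the fraction of errors is $O(\delta)$.

A *cue* of length $L$ and accuracy $\delta_0$ is a set of spikes imposed during $[-L,0)$ on a previously silent network. These spikes respect refractoriness and retrieve the pattern with accuracy $\delta_0$ and front $vt$. The neuronal states evolve under (1) from arbitrary initial values, and the firing rule applies from $t=0$ on.

**Theorem.** Assume (A1)–(A3).

(i) Let $\beta<\kappa/2$ and $\zeta>0$. There are $L,\delta_0,T_0>0$ such that, for each $T\ge T_0$ and $P\le\beta N/\ln T$, the following holds with probability tending to one as $N\to\infty$. For all $P$ patterns, every cue of length $L$ and accuracy $\delta_0$ is followed by retrieval with accuracy $\zeta$ for all time.

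(ii) Let $\beta>\kappa/2$. There are $\zeta,T_0>0$ such that, for each $T\ge T_0$ and $P=\lfloor\beta N/\ln T\rfloor$, the following holds with probability tending to one as $N\to\infty$. No solution, whatever its past, retrieves pattern 1 with accuracy $\zeta$ for a time $(\ln T)^2$.

In this sense the storage capacity is
$$\boxed{\ \alpha_c=\frac{\kappa+o(1)}{2\ln T}\ }\qquad(T\to\infty).\tag{7}$$
We put $E_\beta=2\beta v\|W\|^2$. The two cases of the theorem are then $E_\beta<\mathcal E$ and $E_\beta>\mathcal E$.

## 3 Analysis of the synaptic input for an extensive number of patterns

Constants $C$ and those in $O(\cdot)$ depend only on the model and on $\beta$, unless stated otherwise. We always fix the other parameters first, then take $T$ large, and then take $N$ large. The symbols $o_T(1)$ and $o_N(1)$ refer to the last two limits. "With high probability" means with probability at least $1-e^{-cN}$, where $c>0$ does not depend on $N$. We ignore the rounding of multiples of $\rho$.

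With high probability, every arc of length $\ell$ contains between $\rho(\ell-1/T)$ and $\rho(\ell+1/T)$ of the $s_i^1$. We condition on such a pattern 1.

Let $J'$ be the part of (2) that comes from $\mu\ge2$. Apart from a negligible self-term $O(1/\rho)$, the input is the sum of a signal and a crosstalk term, $I_i(t)=U(s_i^1,t)+Z_i(t)$, where
$$U(x,t)=\frac1\rho\sum_{j,k}\big\{\tilde W(x-s_j^1)S(t-t_j(k))-G(t-t_j(k))\big\},\qquad Z_i(t)=\sum_{j,k}J'_{ij}S(t-t_j(k)).$$

In Lemmas 2 and 6 we suppose that the pattern is retrieved on $[t_0,t)$ with small accuracy parameters $1/T\le\delta\le\zeta\le\Delta$. We continue $X$ with slope $v$ to times before $t_0$. We consider only *late* times $s\le t$. This means $e^{-\gamma(s-t_0)}\le\delta$ if the network was silent before $t_0$, and $Te^{-\gamma(s-t_0)}\le\delta$ otherwise. The endpoint $s=t$ is allowed because $S(0)=G(0)=0$.

### 3.1 The signal is determined by the front

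Let $U_\chi=\chi*U$, with the convolution taken in time, and put
$$\Psi(z)=(\chi*I_0)(-z/v)=\int_0^\infty W(z+y)S_\chi(y/v)\,dy-v\int G_\chi .$$
By Lemma 1(b) and an integration by parts,
$$c_0:=-\Psi'(0)=K(0)=V_0'(0)/v>0 .$$

**Lemma 2.** For $z=x-X(s)$ with $|z|\le T/2$,
$$U(x,s)=I_\infty+M(z)+O(\Delta),\tag{8}$$
$$\partial_xU_\chi=\Psi'(z)+O(\Delta),\qquad \partial_sU_\chi=-v\Psi'(z)+O(\Delta),\tag{9}$$
$$U_\chi(x,s)=\int_0^\infty\big\{W(x-X(s-r))S_\chi(r)-G_\chi(r)\big\}\dot X(s-r)\,dr+O(\zeta).\tag{10}$$

*Proof.* Each left side is built from sums $\rho^{-1}\sum\tilde F(x-s_j^1)\,p(s-t_j(k))$. Here $\tilde F$ is $\tilde W$, $\tilde W'$ or $1$, and $p$ is causal, piecewise $C^1$ and exponentially decaying. We modify such a sum in steps.

Removing the spurious spikes and the spikes before $t_0$ costs $O(\delta)$. Moving the correct spike of each site $y$ to the time $X^{-1}(y)$ costs $O(\zeta)$, since only $O(\zeta\rho)$ spikes can cross a jump of $p$. Adding the sites that have no correct spike costs $O(\zeta)$. Replacing the sum by an integral and dropping the periodic images costs $O(1/T)$. The result is
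$$\int F(x-y)\,p(s-X^{-1}(y))\,dy+O(\zeta),$$
which gives (10).

By (6), we have $s-X^{-1}(X(s)-y)=y/v+O(\Delta(1+y))$ for $y\ge0$. The integral therefore equals $\int_0^\infty F(z+y)p(y/v)\,dy+O(\Delta)$. This gives (8) and (9). ∎

### 3.2 The crosstalk caused by errors is small

The firing times depend on $J'$, so we need bounds that hold for all spike trains at once. They follow from one moment estimate, proved in appendix B. We write $|u|$ for the Euclidean norm.

**Lemma 3.** There is $c_1>0$ with the following property. Fix $\ell$. Let $u,b\in\mathbb R^N$ be deterministic given pattern 1, with entries bounded by $\ell$ and with $\|u\|_1,\|b\|_1\le\ell\rho$. Suppose that $0<\Lambda\le\ell\ln T$ and
$$\Lambda\min(\|u\|_1\|b\|_\infty,\|b\|_1\|u\|_\infty)\le c_1\rho\ln T.$$
Then
$$\ln\mathbb E\,e^{\Lambda\,b\cdot J'u}\le(q+o_T(1))\frac{\beta\Lambda^2\|W\|^2|u|^2|b|^2}{2\rho\ln T}+o_N(1)\rho .\tag{11}$$
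Here $q=1$ if the supports of $u$ and $b$ are disjoint, and $q=16$ in general.

For sets of neurons $A,B$, let $\|J'\|_{A,B}$ be the maximum of $b\cdot J'u$ over vectors $b,u$ with entries in $[-1,1]$, supported on $A$ and $B$ respectively. A *cell* is the set of neurons that have a site in a given unit interval.

**Lemma 4.** Fix $\delta\in(0,1]$. With high probability, and with $C$ independent of $\delta$,
$$\|J'\|_{A,B}\le\begin{cases}C\rho/\sqrt{\ln T}&\text{for all cells }A,B,\\ C\delta\rho&\text{for all }|A|\le\delta\rho\text{ and all cells }B,\\ C\delta^{3/2}\rho&\text{for all }|A|,|B|\le\delta\rho .\end{cases}\tag{12}$$

*Proof.* The maximum is attained at sign vectors. There are $O(N)$ cells, each of size at most $2\rho$. In the three cases the number of choices of $(A,B,b,u)$ is thus at most $e^H$, where $H=C\rho$, $2\delta\rho\ln T$ and $3\delta\rho\ln T$.

Take $\Lambda=\sqrt{\ln T}$, $c_1\ln T$ and $c_1\delta^{-1/2}\ln T$ respectively. The right side of (11) is then $O(H)$. By Markov's inequality, $b\cdot J'u$ exceeds a suitable multiple of $H/\Lambda$ with probability at most $e^{-2H}$. A union bound gives (12). ∎

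### 3.3 The crosstalk fills a ball of drives

The crosstalk of perfect retrieval with the front at $\xi$ is
$$Y_i(\xi)=\sum_{j,k}J'_{ij}\,S\big((\xi-s_j^1-kT)/v\big).$$
Fix a time step $h$ and an integer $n$, and let $\Xi$ be the set of multiples of $h$ in $[0,T)$. We sample the recent history by the vectors
$$\mathbf Y_i(\xi)=\big(Y_i(\xi-vlh)\big)_{l=0}^n,\qquad \Pi w=\big((S*w)(-lh)\big)_{l=0}^n,$$
and measure distances between them in the maximum norm.

**Lemma 5.** Fix $\eta,\delta'>0$.

(a) With high probability, for every $\xi\in\Xi$, all but $\delta'\rho$ neurons have $\mathbf Y_i(\xi)$ within $\eta$ of $\mathcal B=\{\Pi w:\|w\|^2\le E_\beta\}$.

(b) Let $P=\lfloor\beta N/\ln T\rfloor$, and fix $w$ with $\|w\|^2<E_\beta$. There is $c>0$ such that, with probability tending to one, for every $\xi\in\Xi$ at least $\rho T^c$ neurons have $\mathbf Y_i(\xi)$ within $\eta$ of $\Pi w$.

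*Proof.* (a) For $a\in\mathbb R^{n+1}\setminus\{0\}$ put $S_a(r)=\sum_la_lS(r-lh)$. The support function of the compact convex set $\mathcal B$ is $\sqrt{E_\beta}\|S_a\|$. Approximate $\mathcal B$ from outside by a polytope. It then suffices to show, for each fixed $a$ and $\eta'>0$ and each sufficiently small $\delta''$, that fewer than $m=\delta''\rho$ neurons satisfy
$$a\cdot\mathbf Y_i>\sqrt{E_\beta}\|S_a\|+\eta'.$$

We have $a\cdot\mathbf Y_i=(J'u)_i$, where $u$ has bounded entries, $\|u\|_1=O(\rho)$ and $|u|^2=\rho(v\|S_a\|^2+o_T(1))$. Let $A$ be a set of $m$ neurons. By (12), the entries of $u$ on $A$ contribute $O(\sqrt{\delta''}\,m)<\eta'm/2$ to $\sum_{i\in A}(J'u)_i$. To the remaining entries we apply Lemma 3 with $q=1$, $b=1_A$ and $\Lambda=y/\sigma^2$, where
$$y=\sqrt{E_\beta}\|S_a\|+\eta'/2,\qquad \sigma^2=\frac{E_\beta\|S_a\|^2}{2\ln T}.$$
The hypothesis on $\Lambda$ holds for small $\delta''$. The contribution of these entries exceeds $my$ with probability at most
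$$\exp\{-(1-o_T(1))\,my^2/2\sigma^2\}\le T^{-(1+c)m}$$
for some $c>0$. There are at most $(eT/\delta'')^m$ sets $A$, so a union bound proves (a).

(b) For $i\ne k$, the pair $(\mathbf Y_i,\mathbf Y_k)$ is a sum of $P-1$ independent centered vectors with fourth moments $O(\rho^{-2})$. Since $\int W=0$, only the products $J'_{ik}J'_{ki}$ contribute to the covariance of $\mathbf Y_i$ with $\mathbf Y_k$, which is therefore $O(1/\rho)$. By Lyapunov's theorem the two vectors become independent Gaussians as $N\to\infty$. Each has covariance
$$\frac{E_\beta}{2\ln T}(\Gamma+o_T(1)),\qquad\Gamma=\Pi\Pi^* .$$
The matrix $\Gamma$ is invertible because translates of $S$ are linearly independent, and $\Pi w\cdot\Gamma^{-1}\Pi w\le\|w\|^2$. The Gaussian probability of the cube around $\Pi w$ is hence at least $T^{-\|w\|^2/E_\beta-o_T(1)}$. By Chebyshev's inequality, the fraction of the $\rho T$ neurons in the cube converges to this probability. ∎

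We now pass from perfect retrieval to the actual spike train.

**Lemma 6.** With high probability the following statements hold for all retrieving spike trains.

(a) Fix $\eta$ and $D_1$. Let $h$ and $\Delta$ be small enough, and let $n=\lceil D_1/h\rceil$. For each $t_1$ there is $\xi\in\Xi$ such that all but $C_1\delta^{3/2}\rho$ neurons satisfy
$$|Z_i(s)-Y_i(\xi-vlh)|\le\eta/8\quad\text{for } s\in[t_1-lh,\,t_1-lh+h],\ 0\le l\le n .$$
The constant $C_1$ depends on $\eta,D_1,h$.

(b) Suppose that the network was silent before $t_0$ and that $\delta/\zeta^4$ is small. Fix $D_2$. In each unit of time, at most $C\delta^{3/2}\rho/\zeta^2$ neurons with a site within $D_2$ of the front reach $|Z_i|>\zeta^2$.

*Proof.* Let $g_j$ be Lipschitz functions on an interval $\mathcal I$. Integrating from one end of $\mathcal I$ gives
$$\sum_{i\in A}\sup_{\mathcal I}\Big|\sum_{j\in B}J'_{ij}g_j\Big|\le\|J'\|_{A,B}\big(\sup|g_j|+|\mathcal I|\sup|g_j'|\big).\tag{13}$$

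(a) Choose $\xi$ within $h$ of $X(t_1)$ modulo $T$. Fix $l$, and put $\xi'=\xi-vlh$ and $\epsilon=h+\Delta(1+D_1)$. Let $|A|=\delta'\rho$ with $\delta'\le\delta$. We split $Z_i(s)-Y_i(\xi')$ into two groups of terms.

A site $x$ with a correct spike at $t_x$ has the coefficient $S(s-t_x)-S((\xi'-x)/v)$. By (6) this is $O(\epsilon e^{-\gamma|\xi'-x|})$, and its derivative is $O(e^{-\gamma|\xi'-x|})$. The same bounds hold for the unfired sites ahead of $X-\zeta$. The sites behind $X(t_0)+\zeta$ and the spikes before $t_0$ are covered by cells whose coefficients sum to $O(\delta)$, because $s$ is late. We sum all these terms cell by cell, using (13) and the second bound in (12) with $\delta'$.

The overdue sites and spurious spikes form one set of at most $\delta\rho$ neurons per unit of distance or time, with exponentially decaying coefficients. For these we use the third bound in (12). Altogether,
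$$\sum_{i\in A}\sup_s|Z_i(s)-Y_i(\xi')|\le C\epsilon\delta'\rho+C\delta^{3/2}\rho .$$
Take $C\epsilon\le\eta/16$ and $\delta'=32C\delta^{3/2}/\eta$, which is at most $\delta$ for small $\Delta$. The right side is then less than $\eta|A|/8$. So fewer than $\delta'\rho$ neurons violate the claim for each $l$.

(b) A set $A$ of such neurons lies in $O(D_2+1)$ cells. Let $|A|\le\delta\rho$. We use the first bound in (12) for the correct spikes and the third for the spurious ones. This gives
$$\sum_{i\in A}\sup|Z_i|\le C(D_2+1)\rho/\sqrt{\ln T}+C\delta^{3/2}\rho .$$
For $|A|=2C\delta^{3/2}\rho/\zeta^2$ and large $T$, the right side is less than $\zeta^2|A|$. ∎

## 4 Derivation of the storage capacity

### 4.1 Below the critical load, retrieval continues for all time

Let $E_\beta<\mathcal E$. We show that errors at rate $\delta$ produce new errors only at rate $O(\delta^{3/2})$, while (A3) keeps the front regular. The constants are chosen in the following order.

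1. Take $d>0$ so small that $|\Psi'+c_0|\le c_0/8$ on $[-d,d]$ and $V_0<\theta$ on $[R-d/v,\infty)$. One further smallness condition, depending only on the model, appears in Step 2.
2. The potential $V_0$ is bounded away from $\theta$ for $t\le-d/v$ and for $t\ge R-d/v$. By Lemma 1(c), so is $V^w$ for $\|w\|^2\le E_\beta$. Lemma 1(a) gives $D_1,\eta$ such that these potentials stay below $\theta$ under input errors of size $\eta$.
3. Take $D_0>2vR+1$ with $|M(z)|\le\eta/4$ for $|z|\ge D_0-2vD_1$. Take $h<R$ as in Lemma 6(a), and so small that $S*w$ varies by at most $\eta/8$ over a time $h$ when $\|w\|^2\le E_\beta$.
4. Take $\zeta$ small, and put $\Delta=C_*\zeta$ with $C_*$ from Step 1. Take $D\ge D_1+1$ with $e^{-\gamma D}\le\zeta^2$.
5. Take $\delta$ small depending on $\zeta$. Put $\delta_0=\delta^2$, and take $L\ge2D+2$ with $e^{-\gamma L/2}\le\delta^2$.

By Lemma 2 applied to the cue, the equation $U_\chi(x,0)=\Psi(0)$ has a root $X(0)=O(\delta^2)$. We put $X(s)=X(0)+vs$ for $s<0$, and continue $X$ by
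$$U_\chi(X(s),s)=\Psi(0),\qquad s\ge0.\tag{14}$$
Call $t\ge0$ *admissible* if (14) defines a front up to time $t$ for which the pattern is retrieved on $[-L,t)$ with accuracy $(\Delta,\zeta,\delta)$. The time $0$ is admissible. Steps 1–3 show that, for admissible $t$, retrieval holds on the closed interval $[-L,t]$ with the better accuracy $(\Delta/2,\zeta/2,\delta)$.

**Step 1: the front.** Put $\Omega(z)=\int_z^\infty W$. Integrating (10) by parts, we write (14) as
$$\int_0^\infty\Big\{S_\chi'(r)\,\Omega\big(X(s)-X(s-r)\big)+G_\chi'(r)\big(X(s)-X(s-r)\big)\Big\}dr=\Psi(0)+O(\zeta).$$
For $X=vs$ the left side equals $\Psi(0)$. Put $\phi(s)=X(s)-vs$, and expand $\Omega$ around $vr$ using (6). We obtain
$$-\int_0^\infty K'(r)\{\phi(s)-\phi(s-r)\}\,dr=(K*\dot\phi)(s)=O(\zeta+\Delta^2).$$
Define $\psi$ by $\dot\psi+\psi=\dot\phi$, with $\psi=0$ for $s\le0$. Then
$$c_0\psi+(K+K')*\psi=O(\zeta+\Delta^2).$$

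We use the Paley-Wiener theorem [23, Ch. 2]: if $k\in L^1(0,\infty)$, $c_0\neq0$ and $c_0+\hat k$ has no zero in $\operatorname{Re}\lambda\ge0$, then $c_0\psi+k*\psi=e$ implies $\sup_{[0,t]}|\psi|\le C\sup_{[0,t]}|e|$, with $C$ independent of $t$. Here $c_0+\hat k=(1+\lambda)\hat K$, so (A3) applies. Consequently
$$|\phi(s)-\phi(s')|\le C(\zeta+\Delta^2)(1+|s-s'|).$$
With $C_*=4C$ and $\zeta$ small, this is (6) with $\Delta/2$.

**Step 2: neurons near the front.** Put $D_2=D_0+2vD$. Call a site $x$ of neuron $i$ *bad* in any of the following cases:

* $|Z_i|>\zeta^2$ at some time in $[-D,t]$ when $|x-X|\le D_2$;
* neuron $i$ has a spurious spike in the cue while $|x-X|\le D_0$;
* $x$ is overdue at the end of the cue.

By Lemma 6(b), a unit interval contains at most $C(\zeta)\delta^{3/2}\rho$ bad sites, where $C(\zeta)$ does not depend on $\delta$.

Let $x$ be a site that is not bad, let $s\in[0,t]$, and put $z=x-X(s)$ with $|z|\le D_0$. By (6) and (8), the input at the times $s-r$, $0\le r\le D_1$, is within $\eta$ of $I_0(-z/v-r)$. Hence $V_i(s)<\theta$ if $z\ge d$ or $z\le-vR+d$.

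If $|z|\le d$, the input at time $s-r$ is $I_0(-r)+O(|z|+\Delta)$ for $0\le r\le D$. This is uniform in $D$ because $M'$ decays exponentially. Lemma 1(b) and (14) give
$$V_i(s)-\theta=U_\chi(x,s)-U_\chi(X(s),s)+O(z^2+\Delta^2).$$
By (9), the difference on the right has the sign of $-z$ and modulus at least $3c_0|z|/4$. For small $d$ and $\zeta$, it dominates the error whenever $\zeta/2\le|z|\le d$.

The neuron is therefore silent while $z$ decreases from $D_0$ to $\zeta/2$, which takes longer than $R$. It then fires at a time with $|z|\le\zeta/2$, since $V_i>\theta$ at $z=-\zeta/2$. When refractoriness ends, (6) gives $z\le-vR+d$, so the neuron is silent until $z=-D_0$. If part of this passage falls in the cue, the same conclusion follows from the last two conditions in the definition of a bad site.

Thus only bad sites become overdue or cause spurious spikes near the front. Each neuron fires at most $1+1/R$ times per unit of time. Both error counts are therefore at most $C(\zeta)\delta^{3/2}\rho$.

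**Step 3: neurons far from the front.** Consider a time step $[t_1,t_1+h]$. We apply Lemma 6(a), and Lemma 5(a) with tolerance $\eta/8$ and $\delta'=\delta^{3/2}$. For all but $(C_1+1)\delta^{3/2}\rho$ neurons there is a drive $w$ with $\|w\|^2\le E_\beta$ such that $Z_i$ is within $\eta/2$ of $(S*w)(\cdot-t_1)$ on $[t_1-D_1,t_1+h]$, up to time $t$.

If such a neuron has no site within $D_0$ of the front, (8) shows that its signal has been within $\eta/2$ of $I_\infty$ for the last $D_1$ units of time. By the choice of $\eta$, it does not fire. Each exceptional neuron fires at most once per step.

Together with Step 2, the number of errors per unit of time or length is at most $C(\zeta)\delta^{3/2}\rho$. For small $\delta$ this is less than $\delta\rho$, which proves the better accuracy.

**Step 4: continuation.** A bounded interval contains finitely many spikes, so there is none in a short interval after $t$. Continue $X$ there with slope $v$. By the better accuracy, retrieval with accuracy $(\Delta,\zeta,\delta)$ persists for a short time, so (9) remains valid.

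By (9), the root of (14) continues uniquely as a Lipschitz function with slope in $[3v/5,5v/3]$. The better accuracy leaves room for this front as well, so slightly later times are admissible. Admissibility also passes to increasing limits. Hence every $t\ge0$ is admissible.

All the events used above hold with high probability and do not depend on the cue. A union bound over the $P$ patterns completes the proof of (i). ∎

### 4.2 Above the critical load, spurious spikes outnumber correct ones

Let $E_\beta>\mathcal E$. By Lemma 1(c), there is $w$ with $\|w\|^2<E_\beta$ and $V^w(0)>\theta$. By Lemma 1(a), there are $D_1,\eta$ such that any input within $\eta$ of $I_\infty+S*w$ on $[-D_1,0]$ gives $V(0)>\theta$. Choose $D_0$ and $h$ as in section 4.1.

Suppose that the pattern is retrieved with a small accuracy $\zeta$ for a time $(\ln T)^2$. Let $t_1$ be one unit before the end. For large $T$, all times in $[t_1-nh,t_1+h]$ are late. Take $\xi$ from Lemma 6(a). By Lemma 5(b), at least $\rho T^c$ neurons have $\mathbf Y_i(\xi)$ within $\eta/8$ of $\Pi w$.

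From these we remove the exceptions in Lemma 6(a), the neurons with a site within $D_0$ of the front, and the neurons that fire in $(t_1-R,t_1]$. This removes $O(\rho)$ neurons, with a constant independent of $T$, so some neuron remains.

By (8), its input on $[t_1-D_1,t_1]$ is within $\eta$ of $I_\infty+(S*w)(\cdot-t_1)$. Hence $V_i(t_1)>\theta$. It is not refractory and does not fire, which contradicts the firing rule. This proves (ii). ∎

## 5 The shape of the time window and the role of global inhibition

Given the front, a retrieved pattern locates all but a fraction $O(\zeta)$ of the $N$ firing times to within $O(1)$ out of $T$. To this precision the front itself is described by $O(T)$ numbers per period. We therefore count $\log_2T$ bits per spike. By (7), the information capacity is
$$\lim_{T\to\infty}\alpha_c\log_2T=\frac{\kappa}{2\ln2}\quad\text{bits per synapse}.\tag{15}$$

### 5.1 An antisymmetric window attains at most half of the bound

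By causality and (A2), the drive $w_01_{t<0}$ brings the potential to $\theta$ at time $0$. Hence $\mathcal E\le v\int_0^\infty W^2$, and
$$\kappa\le\frac{\int_0^\infty W^2}{\int_{-\infty}^\infty W^2}\le1 .\tag{16}$$
This holds for both kinds of neurons. The capacity (15) is thus at most $1/(2\ln2)$. For an antisymmetric window, such as that of [9], it is at most $1/(4\ln2)$.

### 5.2 For threshold neurons, inhibition is needed to approach the bound

For threshold neurons $\theta-I_\infty=M(0)$. The Cauchy-Schwarz inequality gives $\mathcal E=M(0)^2/\|S\|^2$, so that
$$\kappa=\frac{\big(\int_0^\infty W(y)S(y/v)\,dy\big)^2}{\|W\|^2\,\|S(\cdot/v)\|^2}.\tag{17}$$
This is the squared cosine of the angle between the window and the rescaled postsynaptic potential. Stability restricts how small the angle can be.

**Proposition.** Consider threshold neurons with given $S$, $R$ and $\theta>0$.

(a) If $G=0$, then (A1)–(A3) imply
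$$\kappa\le1-\frac{\|S\|^2}{4\|tS'\|^2}.$$

(b) The supremum of $\kappa$ over all $W$, $G\ge0$ and $v$ that satisfy (A1)–(A3) is $1$.

*Proof.* (a) For large real $\lambda$ we have $\hat K(\lambda)\sim c_0/\lambda>0$. So (A3) forces
$$\hat K(0)=\int_0^\infty tW(vt)S'(t)\,dt>0.$$
For every $b\ge0$ it follows that
$$0<M(0)\le v\int_0^\infty W(vt)\,(S+btS')\,dt\le\sqrt v\,\|W\|\,\|S+btS'\| .$$
Since $\int tSS'=-\|S\|^2/2$, the choice $b=\|S\|^2/(2\|tS'\|^2)$ gives (a).

(b) Take $v=1$, $g=\tfrac34\|S\|^2$ and
$$W(y)=S(y+b)-\Big(\int S\Big)\frac{|y|}{m^2}e^{-|y|/m}\,1_{y<0},\qquad G(t)=\frac{g\,t}{\tau^2}e^{-t/\tau}\,1_{t>0}.$$
Then $\int W=0$. We first take $b>0$ small, and then $m$ large and $\tau$ small.

The autocorrelation $A(z)=\int S(y+z)S(y)\,dy$ is even and $C^2$, and it tends to zero at infinity. It has a strict global maximum at $0$, where $A''<0$. For small $b<R/2$ we therefore have $A'(b)<0$, and $A(z)<A(b)$ for $|z|>b$.

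Now $M(z)=A(z+b)$ for $z\ge0$, and $M(z)=A(z+b)+O(1/m)$ for all $z$. Hence (A1) and (A2) hold with the threshold $A(b)-g>0$. A common rescaling of $W$ and $G$ turns this threshold into $\theta$, without affecting $\kappa$ or (A3).

Write $K=K_b+G$. As $b\to0$, the function $K_b$ tends to $-S^2/2$ in $L^1$. So for small $b$ we have $|\hat K_b|\le\frac23\|S\|^2$ in the closed right half-plane. By the Riemann-Lebesgue lemma there is $\lambda_0$, independent of $\tau$, such that $\operatorname{Re}\lambda\hat K_b>c_0/2$ there for $|\lambda|\ge\lambda_0$. Also
$$\lambda\hat G=\frac{g}{\lambda^{-1}+2\tau+\tau^2\lambda}$$
has nonnegative real part. Thus $\hat K\ne0$ for $|\lambda|\ge\lambda_0$. For $|\lambda|\le\lambda_0$ and small $\tau$,
$$|\hat G|\ge g/(1+\lambda_0\tau)^2>\tfrac23\|S\|^2\ge|\hat K_b|.$$
This proves (A3). Finally $\kappa=A(b)^2/(\|W\|^2\|S\|^2)\to1$ as $b\to0$ and $m\to\infty$. ∎

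For the alpha function $S=te^{-t}$, part (a) gives $\kappa\le3/4$. Fast global inhibition removes this limitation.

### 5.3 An explicit case

We take the kernels of [9] with threshold neurons, in units of 10 msec. For $t>0$,
$$S(t)=e^{-t}-e^{-2t},\qquad W(\pm t)=\pm S(t),\qquad G(t)=\tfrac1{10}(e^{-2t}-e^{-4t}).$$
Let $\theta=1/20$, $R=0.6$ and $v=2$. Then $I_\infty=-1/20$, and
$$M(z)=\tfrac16e^{-z}-\tfrac1{15}e^{-2z}\quad(z\ge0),\qquad M(-2t)\le\tfrac4{15}e^{-t}-\tfrac16e^{-2t}\quad(t\ge0).$$
The first function decreases from $1/10$ with nonzero initial slope. The second is below $1/10$ for $t>\ln(5/3)\approx0.51$. So (A1) and (A2) hold. Moreover,
$$30K(r)=3e^{-2r}-10e^{-3r}+12e^{-4r}+6e^{-5r}-10e^{-6r},$$
$$30\hat K(\lambda)=\frac{\lambda^4+26\lambda^3+179\lambda^2+478\lambda+504}{(\lambda+2)(\lambda+3)(\lambda+4)(\lambda+5)(\lambda+6)}.$$
The numerator has positive coefficients and satisfies the Routh-Hurwitz condition $26\cdot179\cdot478>478^2+26^2\cdot504$. So (A3) holds.

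With $\|S\|^2=1/12$ and $\|W\|^2=1/6$, equation (17) gives $\kappa=9/25$. Thus
$$\alpha_c=\frac{0.18+o(1)}{\ln T},$$
or $0.26$ bits per synapse.

Now make the negative part of the window $m$ times wider and $m$ times shallower. The verification above is unchanged, and $\kappa=0.72/(1+1/m)$. This change alone raises the capacity to nearly $0.52$ bits per synapse.

## 6 Discussion

The result of [9] is that a window with zero integral cancels the crosstalk of finitely many patterns. We have determined how many patterns such a window stores when the period is long. The answer (7) comes with matching upper and lower bounds, and below capacity all patterns are retrieved for all time. The neuron enters the formula only through the speed $v$ and the energy $\mathcal E$.

The formula also separates the tasks of the two parts of the window. The positive part, reversed in time, should resemble the drive of least energy that evokes a spike. The negative part must cancel the integral, but its squared norm adds to the crosstalk, so it should be wide and shallow. For threshold neurons such a window is unstable without inhibition and is stabilized by fast global inhibition.

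The resulting $0.72$ bits per synapse equals the mean-field limit for sparse binary patterns [5,6]. Here it is proved for continuous firing times. It exceeds the $0.276$ bits of [13], although the comparison is only indicative. That work uses a different reset, a fixed period and an overlap criterion, and it counts about $\log_2N$ bits per spike.

The result has the following limits. We have verified (A1)–(A3) only for threshold neurons; for the Hodgkin-Huxley equations they remain hypotheses about a single neuron. The theorem gives no rate of convergence in $T$, so it does not predict the capacities $0.006$–$0.008$ simulated in [9] for discrete patterns with $T=100$ msec. Part (ii) excludes accurate retrieval at the speed $v$, but not states in which a substantial fraction of the spikes is wrong. As in [9], the synapses may have either sign. The capacity at a fixed short period remains open.

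## Appendix

## A Response of a neuron of Hodgkin-Huxley type

For $w\in L^2$, the input $I_\infty+S*w$ tends to $I_\infty$ as $t\to\pm\infty$. A solution in $\mathcal C$ defined for all past times exists, as a limit of solutions started at $-n$. By (A1) and compactness, the resting state attracts $\mathcal C$ uniformly at the input $I_\infty$. It is therefore the only complete solution in $\mathcal C$ for that input.

Taking limits of translates shows that any solution in $\mathcal C$ defined for all past times tends to rest as $t\to-\infty$. The difference of two such solutions is bounded and obeys a linear equation whose matrix tends to a stable one, so it vanishes. We denote the unique solution by $y^w$.

*Proof of Lemma 1(a).* We prove the statement for the whole state $y$, and may take $t=0$. If it fails, there are counterexamples with drives $w_n$, with $D_1\to\infty$ and $\eta\to0$. Along a subsequence $w_n$ converges weakly to some $w$, and $S*w_n\to S*w$ locally uniformly. By the Arzelà-Ascoli theorem and uniqueness, both the actual solutions and $y^{w_n}$ converge to $y^w$. This is a contradiction. The same argument shows that $w\mapsto V^w(0)$ is weakly continuous on balls.

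*Proof of (b).* Let $\Phi(t,s)$ be the propagator of the equation linearized along $y^{w_0}$. Its matrix tends to a stable one at $-\infty$. Hence $|\Phi(t,s)|\le Ce^{-\nu(t-s)}$ for $s\le t\le0$ and some $\nu>0$. The response function is
$$\chi(s)=\big[\Phi(0,-s)\,\partial_If\big(y^{w_0}(-s),I_0(-s)\big)\big]_1 .$$
It is $C^1$ and decays exponentially with its derivative, so $S_\chi$ and $G_\chi$ have the regularity used in Lemma 2.

By (a), the deviation $e=y-y^{w_0}$ is as small as we wish on $[-D+D_1,0]$, for a fixed $D_1$ and small $\Delta$. Variation of constants and Gronwall's inequality give
$$|e(t)|\le C(\Delta+e^{-\nu(t+D)/2}).$$
Inserting this into the quadratic remainder $O(|e|^2+\Delta^2)$ in the same formula gives (b).

*Proof of (c).* The first claim follows from weak continuity, weak compactness of the ball and translation invariance. For the second, take $w$ with $\|w\|^2<E$ and $V^w(0)\ge\theta$. Let $\chi_w$ be the response function along $y^w$. The derivative of $V^w(0)$ with respect to $w(-r)$ is $(\chi_w*S)(r)$.

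We have $\chi_w(0)=\partial f_1/\partial I>0$. If $\chi_w*S$ vanished identically, differentiation would give a homogeneous Volterra equation of the second kind, and hence $S\equiv0$. A small compactly supported change of $w$ therefore makes $V^w(0)>\theta$. ∎

## B Exponential moment of the crosstalk

We prove Lemma 3. Suppose first that the supports are disjoint. Exchanging roles if necessary, assume that $\Lambda\|u\|_1\|b\|_\infty\le c_1\rho\ln T$. Put $\lambda=\Lambda/\rho$. Then $\Lambda\,b\cdot J'u$ is a sum of $P-1$ independent copies of
$$\lambda\sum_ib_iF(s_i),\qquad F(x)=\sum_ju_j\tilde W(x-s_j).$$
We first average over the $s_i$ with $b_i\neq0$. Using $\int_0^TF=0$ and $e^y\le1+y+y^2e^{|y|}/2$, we bound the exponential moment of one copy by $\mathbb E\exp(\sigma e^\omega Q)$, where
$$Q=\int_0^TF^2,\qquad\sigma=\frac{\lambda^2|b|^2}{2T},\qquad\omega=\lambda\|b\|_\infty\|F\|_\infty .$$
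We use three facts.

1. We have $\mathbb EQ=\|\tilde W\|^2|u|^2$, where the norm over one period tends to $\|W\|$. By Parseval's identity, $Q/\|\tilde W\|^2$ is a convex combination of the variables $|\sum_ju_je^{2\pi\mathrm iks_j/T}|^2$ with $k\ne0$. Hoeffding's lemma and Jensen's inequality give $\mathbb E\exp(Q/(8\,\mathbb EQ))\le2$.
2. With $c_1=1/(8\sup_{T\ge1}\|\tilde W\|_\infty)$ we always have $e^\omega\le T^{1/2}$, even if $\Lambda$ is replaced by $4\Lambda$. Also $\sigma T^{1/2}\,\mathbb EQ=O(T^{-1/2}\ln^2T)$.
3. We have $\|F\|_\infty^2\le\int_0^T(2F^2+F'^2)$, which has mean $O(\rho)$. Hence $\omega>\rho^{-1/4}$ with probability $O(\rho^{-1/2})$.

By the Cauchy-Schwarz inequality and these facts, the event $\omega>\rho^{-1/4}$ contributes $o_N(1)$. On its complement we expand the exponential using the first fact. This gives
$$\mathbb E\exp(\sigma e^\omega Q)\le1+(1+o_T(1))\,\sigma\,\mathbb EQ+o_N(1).$$
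Taking logarithms and multiplying by $P\le\beta\rho T/\ln T$ yields (11) with $q=1$.

For overlapping supports we use the standard decoupling argument [24, Sec. 6.1]. Since $J'_{ii}=0$, the form $b\cdot J'u$ is the average of $4(b1_A)\cdot J'(u1_{A^c})$ over uniformly random subsets $A$. Jensen's inequality reduces the claim to the disjoint case with $4\Lambda$, which gives $q=16$. ∎
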